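\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\T}{{\rm T}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Stability of sheaves of closed and exact forms]
{A short proof of the stability of sheaves of locally closed and exact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold in characteristic $p>0$ whose
cotangent bundle has positive slope. We give a short proof of Sun's
theorem that $B^1_X$ is stable when the truncated symmetric powers of
$\Omega^1_X$ are semi-stable. For a surface with semi-stable
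$\Omega^1_X$, the same method shows that $B^2_X$ and $Z^1_X$ are stable
for every $p$. For $Z^1_X$, Sun had obtained stability when $p>3$ and
semi-stability when $p=3$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, $X$ is a smooth projective $k$-variety of dimension $n$ with an
ample divisor ${\rm H}$, and $F:X\to X_1$ is the relative Frobenius
morphism. The cocycles $Z^i_X$ and the coboundaries $B^i_X$ of the
complex $F_*\Omega^\bullet_X$ are the sheaves of locally closed and
locally exact $i$-forms. We put $\deg\sE=c_1(\sE)\cdot{\rm H}^{n-1}$
and $\mu(\sE)=\deg\sE/\rk\sE$. On $X_1$ we use the base change of
${\rm H}$, so that $\deg F^*\sE=p\deg\sE$. Stability (resp.\
semi-stability) of a torsion free sheaf $\sE$ means that all nonzero
subsheaves of smaller rank have slope $<\mu(\sE)$ (resp.\
$\le\mu(\sE)$). The truncated symmetric power $\T^\ell(\Omega^1_X)$ is
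the degree $\ell$ part of the quotient of
${\rm Sym}^\bullet\Omega^1_X$ by the ideal generated by the $p$-th
powers of $1$-forms.

On a curve of genus at least $2$, Raynaud \cite{Ra} showed that $B^1_X$
is semi-stable, and Joshi \cite{J} that it is stable. In higher
dimension, suppose that $\mu(\Omega^1_X)>0$. Kitadai and Sumihiro
\cite{KS} obtained the semi-stability of $B^1_X$ and $B^2_X$ on surfaces
with semi-stable $\Omega^1_X$. Sun \cite{Su2} proved that $B^1_X$ is
stable in any dimension if the $\T^\ell(\Omega^1_X)$ are semi-stable. On
surfaces with semi-stable $\Omega^1_X$ he also proved that $B^2_X$ is
stable, and that $Z^1_X$ is stable for $p>3$ and semi-stable for $p=3$.
Li and Yu \cite{LY} extended the result on $B^2_X$ to $B^n_X$. Sun's
proof depends on \cite[Proposition 4.7]{Su1}, which compares the ranks
of the graded pieces of $F^*\sE$ in complementary degrees, for a
subsheaf $\sE$ of a Frobenius direct image. That proposition rests on a
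combinatorial lemma of Leng, and a further lemma is needed in \cite{Su2}
to control the top degree.

In this note we reprove Sun's results without any comparison of ranks.
A subsheaf of $F_*\sO_X$ determines a set of lattice points in a box,
and its degree is bounded in terms of the sum of their coordinates. We
compute this sum one coordinate line at a time. This gives the stability
of $B^1_X$ (Theorem \ref{thm2.3}) and of $B^2_X$ (Lemma \ref{lem3.1}),
with Sun's numerical bounds. It also shortens the case analysis for
$Z^1_X$, which turns out to be stable for $p=2$ and $p=3$ as well
(Theorem \ref{thm3.2}). We quote two general theorems, both needed only
for surfaces and both also used in \cite{Su2}: the Cartier isomorphism
and the tensor product theorem of Ilangovan, Mehta and Parameswaran.

\section{Stability of $B^1_X$}

Write $\nu=\mu(\Omega^1_X)$, $N=n(p-1)$,
$\T^\ell=\T^\ell(\Omega^1_X)$ and
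$$\Lambda=\{0,1,\dots,p-1\}^n,\qquad |a|=a_1+\dots+a_n.$$
A subset $S\subset\Lambda$ is a \emph{lower set} if $a-e_i\in S$
whenever $a\in S$ and $a_i>0$, where $e_i$ is the $i$-th unit vector.
For $0\le\ell\le N$ the bundle $\T^\ell$ has slope $\ell\nu$, since it
is associated with $\Omega^1_X$ by a representation of ${\rm GL}_n$ that
is homogeneous of degree $\ell$. Both $\T^0$ and $\T^N$ are line
bundles.

Regard $A=F^*F_*\sO_X=\sO_X\otimes_{\sO_{X_1}}\sO_X$ as an
$\sO_X$-algebra through the left factor, and let $I$ be the kernel of
the multiplication $A\to\sO_X$. In \'etale local coordinates
$x_1,\dots,x_n$, the monomials $x^a$ ($a\in\Lambda$) are a basis of
$\sO_X$ over $\sO_{X_1}$. So locally
$$A=\sO_X[\alpha_1,\dots,\alpha_n]/(\alpha_1^p,\dots,\alpha_n^p),
\qquad \alpha_i=1\otimes x_i-x_i\otimes 1,$$
and $I=(\alpha_1,\dots,\alpha_n)$. Hence the canonical isomorphism
$\Omega^1_X\cong I/I^2$ induces $\T^\ell\cong I^\ell/I^{\ell+1}$. For a
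line bundle $\sL$, the invertible $A$-module $V=F^*F_*\sL$ is therefore
filtered by $V_\ell=I^\ell V$, with
$V_\ell/V_{\ell+1}\cong\sL\otimes\T^\ell$. This is the canonical
filtration of \cite{JRXY,Su1,KS}. Since the mean of $|a|$ over $\Lambda$
is $N/2$, it gives
\begin{equation}\label{2.1}
p\,\mu(F_*\sL)=\deg\sL+\frac N2\,\nu .
\end{equation}

\begin{lem}\label{lem2.1}
Suppose that $\T^\ell$ is semi-stable for $0<\ell<N$, and let $\sL$ be a
line bundle. For each subsheaf $\sE\subset F_*\sL$ there is a lower set
$S\subset\Lambda$ with $\#S=\rk\sE$ and
$$p\deg\sE\le\sum_{a\in S}\bigl(\deg\sL+|a|\,\nu\bigr).$$
\end{lem}

\begin{proof}
As $F$ is flat, $F^*\sE\subset V$. Let $K=k(X)$ and trivialize $\sL$ at
the generic point. The generic stalk of $\sE$ is then a $K^p$-subspace
$E\subset K$, and that of $F^*\sE$ is
$$U=K\otimes_{K^p}E\ \subset\ K\otimes_{K^p}K
=\bigoplus_{a\in\Lambda}K\alpha^a .$$
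Order the exponents $a$ by $|a|$, breaking ties lexicographically. Let
$S$ be the set of smallest exponents of the nonzero elements of $U$. By
Gaussian elimination, $\#S=\dim_KU$, and the subsheaf
$$(F^*\sE\cap V_\ell)/(F^*\sE\cap V_{\ell+1})\ \subset\
\sL\otimes\T^\ell$$
has rank $\#\{a\in S:|a|=\ell\}$. By semi-stability its degree is at
most this rank times $\deg\sL+\ell\nu$. Summing over $\ell$ gives the
inequality.

The derivation $D_i=(\partial/\partial x_i)\otimes 1$ preserves $U$, and
$$D_i(c\,\alpha^a)=\frac{\partial c}{\partial x_i}\,\alpha^a
-a_i\,c\,\alpha^{a-e_i}\qquad(c\in K).$$
If $u\in U$ has smallest exponent $a$ and $a_i>0$, then $a_i\ne0$ in
$K$, so $D_iu$ has smallest exponent $a-e_i$. Thus $S$ is a lower set.
\end{proof}

\begin{lem}\label{lem2.2}
Every lower set $S$ with $\emptyset\ne S\ne\Lambda$ satisfies
$$\sum_{a\in S}|a|\le\frac N2\,(\#S-1).$$
\end{lem}

\begin{proof}
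A \emph{line} in direction $i$ is a subset of $\Lambda$ obtained by
fixing all coordinates except the $i$-th. Such a line $\lambda$ meets
$S$ in its first $t_\lambda$ points, for some $0\le t_\lambda\le p$, and
the sum of $p-1-2a_i$ over these points is $t_\lambda(p-t_\lambda)$.
Adding over all lines in all directions, we find
\begin{equation}\label{2.2}
\sum_{a\in S}(N-2|a|)=\sum_\lambda t_\lambda(p-t_\lambda).
\end{equation}
We must show that this is at least $N=n(p-1)$, so it suffices to find
$n$ lines with $0<t_\lambda<p$.

For each $i$, go from $(0,\dots,0)\in S$ to $(p-1,\dots,p-1)\notin S$ in
$n$ steps, changing the coordinates from $0$ to $p-1$ in the cyclic
order $i,i+1,\dots,i-1$. Some step leaves $S$, and the line $\lambda$ of
that step has $0<t_\lambda<p$. The $n$ lines so obtained are distinct,
because $i$ is congruent modulo $n$ to the direction of $\lambda$ minus
the number of its nonzero fixed coordinates.
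\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{Su2}}]\label{thm2.3}
Suppose that $\nu>0$ and that $\T^\ell$ is semi-stable for $0<\ell<N$.
Let $\sL$ be torsion free of rank $1$, and let $\sE\subset F_*\sL$ and
$B'\subset B^1_X$ be nonzero subsheaves of smaller rank. Then
\begin{align}
\mu(\sE)-\mu(F_*\sL)&\le-\frac{N\nu}{2p\rk\sE},\label{2.3}\\
\mu(B')-\mu(B^1_X)&\le-\frac{N\nu}{2p\,(p^n-1)}.\label{2.4}
\end{align}
In particular $F_*\sL$ and $B^1_X$ are stable.
\end{thm}

\begin{proof}
Replacing $\sL$ by its double dual changes nothing in codimension $1$,
so we may take $\sL$ to be a line bundle. The two lemmas give
\begin{equation}\label{2.5}
p\deg\sE\le\rk\sE\cdot\deg\sL+\frac N2\,(\rk\sE-1)\,\nu ,
\end{equation}
which is \eqref{2.3} in view of \eqref{2.1}. Since
$B^1_X=F_*\sO_X/\sO_{X_1}$, the inverse image of $B'$ in $F_*\sO_X$ has
degree $\deg B'$ and rank $\rk B'+1<p^n$. Hence \eqref{2.5} and
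\eqref{2.1} give
$$\mu(B')\le\frac{N\nu}{2p},\qquad
\mu(B^1_X)=\frac{p^n}{p^n-1}\cdot\frac{N\nu}{2p},$$
and \eqref{2.4} follows.
\end{proof}

\begin{cor}\label{cor2.4}
Suppose that $X$ is a surface, $\nu>0$ and $\Omega^1_X$ is semi-stable.
Then all the $\T^\ell$ are semi-stable, so Theorem \ref{thm2.3} applies
and $B^1_X$ is stable.
\end{cor}

\begin{proof}
The theorem of Ilangovan, Mehta and Parameswaran (\cite{IMP}; see
\cite[Theorem 1.2]{L}) states that the tensor product of two semi-stable
bundles is semi-stable if the sum of their ranks is at most $p+1$. For
$1\le\ell\le p-1$, the bundle $\T^\ell$ is a quotient of
$\T^{\ell-1}\otimes\Omega^1_X$ with the same slope, and
$\rk\T^{\ell-1}+2=\ell+2\le p+1$. So $\T^\ell$ is semi-stable by
induction. The remaining $\ell$ follow by duality, since multiplication
$\T^\ell\otimes\T^{2p-2-\ell}\to\T^{2p-2}$ is a perfect pairing, as one
sees on monomials.
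\end{proof}

\begin{rmk}
The set $S$ is a several-variable analogue of the order sequence of a
linear system on a curve \cite{SV}, and a lexicographic reduction to
monomials already occurs in \cite[Lemma 4.5]{Su1}. The paths in Lemma
\ref{lem2.2} are the usual disjoint paths between opposite vertices of a
cube. What differs from \cite{Su1,Su2} is that all degrees are treated
at once, by the identity \eqref{2.2}. The passage from \eqref{2.3} to
$B^1_X$, and to $B^2_X$ below, is Sun's.
\end{rmk}

\section{Stability of $B^2_X$ and $Z^1_X$}

From now on $X$ is a surface, $\nu>0$ and $\Omega^1_X$ is semi-stable.
The Cartier operator $C$ (see \cite[Theorem 7.2]{K}) gives exact
sequences
\begin{gather*}
0\to B^1_X\to Z^1_X\xrightarrow{\,C\,}\Omega^1_{X_1}\to0,\\
0\to B^2_X\to F_*\Omega^2_X\xrightarrow{\,C\,}\Omega^2_{X_1}\to0,
\end{gather*}
and $C(\eta\wedge\eta')=C\eta\wedge C\eta'$ for closed $1$-forms
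$\eta,\eta'$. By \eqref{2.1} we have $\deg B^1_X=p(p-1)\nu$ and
$\mu(F_*\Omega^2_X)=\frac{p+1}p\nu$. The sheaves $B^1_X$ and $B^2_X$
have rank $p^2-1$, and $Z^1_X$ has rank $p^2+1$. Therefore
$$\mu(B^2_X)=\frac{p+2}{p+1}\,\nu,\qquad
\mu(Z^1_X)=\Bigl(1-\frac{p-1}{p^2+1}\Bigr)\nu .$$

\begin{lem}[{\cite[Lemma 3.1]{Su2}}]\label{lem3.1}
The sheaf $B^2_X$ is stable. If $B\subset B^2_X$ has rank $r$ with
$0<r<p^2-1$, then
$$\mu(B)-\mu(B^2_X)\le-\frac{p^2-1-r}{p(p+1)\,r}\,\nu .$$
\end{lem}

\begin{proof}
By \eqref{2.3} with $\sL=\Omega^2_X$, we have
$\mu(B)\le\bigl(\frac{p+1}p-\frac{p-1}{pr}\bigr)\nu$. Now subtract
$\mu(B^2_X)$.
\end{proof}

\begin{thm}\label{thm3.2}
The sheaf $Z^1_X$ is stable for every $p$. More precisely, each nonzero
subsheaf $B\subset Z^1_X$ of rank at most $p^2$ satisfies
\begin{equation}\label{3.1}
\mu(B)\le\Bigl(1-\frac{p-1}{p^2}\Bigr)\nu
=\mu(Z^1_X)-\frac{p-1}{p^2(p^2+1)}\,\nu .
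\end{equation}
\end{thm}

\begin{proof}
In terms of the additive function $\delta(G)=p\,(\rk G-\deg G/\nu)$, the
inequality \eqref{3.1} reads
$$\delta(B)\ge\frac{p-1}p\,\rk B .$$
As in \cite{Su2}, put $B'=B\cap B^1_X$, and let $r=\rk B'$. The quotient
$B/B'$ embeds in the semi-stable bundle $\Omega^1_{X_1}$, so
$$\delta(B)\ge\delta(B'),\qquad \rk B\le r+2 .$$
If $r=p^2-1$, then $\delta(B')\ge\delta(B^1_X)=p(p-1)$, which suffices
because $\rk B\le p^2$. If $2\le r<p^2-1$, we apply Lemma \ref{lem3.3}
below. If $r\le1$, we apply Lemma \ref{lem3.4}, noting that
$\frac3{2p}\le\frac34\le1-\frac{p-1}{p^2}$.
\end{proof}

\begin{lem}\label{lem3.3}
If $B'\subset B^1_X$ has rank $r$ with $2\le r<p^2-1$, then
$$\delta(B')\ge r+2-\frac{r+2}p .$$
\end{lem}

\begin{proof}
Apply Lemma \ref{lem2.1} to the inverse image of $B'$ in $F_*\sO_X$. We
get a lower set $S\ne\Lambda$ with $r+1$ elements such that
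$$\delta(B')\ge\sum_{a\in S\setminus\{0\}}(p-|a|).$$
By Lemma \ref{lem2.2} the sum is at least $r$, which is enough when
$r+2\ge2p$.

Let $r+2<2p$. A point $a\in S$ with $|a|\ge p$ would have $a_1,a_2\ge1$,
and so $r+1\ge(a_1+1)(a_2+1)\ge2|a|\ge2p$, which is impossible. Hence
each of the $r$ terms of the sum is at least $1$. One of them equals
$p-1$, since $S$ contains $e_1$ or $e_2$. Thus
$\delta(B')\ge r+2-(4-p)$, and $4-p\le4/p\le(r+2)/p$.
\end{proof}

\begin{lem}\label{lem3.4}
If $0\ne B\subset Z^1_X$ and $\rk(B\cap B^1_X)\le1$, then
$\mu(B)\le\frac3{2p}\,\nu$.
\end{lem}

\begin{proof}
Let $b=\rk B\le3$, and let the closed rational forms
$\eta_1,\dots,\eta_b$ be a $K^p$-basis of the generic stalk of $B$. The
kernel $M$ of the nonzero map
$$\phi:F^*B\to\Omega^1_X,\qquad c\otimes\eta\mapsto c\,\eta,$$
has rank at most $1$. This is clear for $b\le2$. For $b=3$ the sheaf
$C(B)$ has rank $2$, so some
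$C(\eta_i\wedge\eta_j)=C\eta_i\wedge C\eta_j$ is nonzero. Then
$\eta_i\wedge\eta_j\ne0$, and $\phi$ has rank $2$.

If $M=0$, then $p\,\mu(B)\le\nu$ by semi-stability. Otherwise $b\ge2$,
and $M$ is generically spanned by an element $m=\sum c_j\otimes\eta_j$
with, say, $c_1=1$. Since $\sum c_j\eta_j=0$, not all $c_j$ lie in
$K^p$. For the canonical connection $\nabla$ on $F^*B$, the element
$$\nabla m=\sum_{j\ge2}(1\otimes\eta_j)\otimes dc_j$$
is therefore nonzero. Its first coordinate vanishes, so it does not lie
in $m\otimes\Omega^1_{K/k}$. Hence the $\sO_X$-linear map
$(\phi\otimes1)\nabla:M\to\Omega^1_X\otimes\Omega^1_X$ is nonzero. It
corresponds to a nonzero map $M\otimes(\Omega^1_X)^\vee\to\Omega^1_X$
between semi-stable sheaves, so $\deg M\le2\nu$. Consequently
$$p\deg B=\deg M+\deg\phi(F^*B)\le2\nu+(b-1)\nu\le\tfrac32\,b\,\nu ,$$
as required.
\end{proof}

\begin{rmk}
If $\Omega^1_X$ is semi-stable but not stable, then \eqref{3.1} is
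sharp: take for $B$ the inverse image under $C$ of a rank $1$ subsheaf
of $\Omega^1_{X_1}$ of degree $\nu$. The two devices in Lemma
\ref{lem3.4} are classical. The wedge product argument is familiar from
the study of liftings of Frobenius (cf.\ \cite{MS}), and
$(\phi\otimes1)\nabla$ is the second fundamental form commonly used to
bound the instability of Frobenius pull-backs.
\end{rmk}

\begin{thebibliography}{JRXY}

\bibitem[IMP]{IMP} S. Ilangovan, V. B. Mehta and A. J. Parameswaran,
\emph{Semistability and semisimplicity in representations of low height
in positive characteristic}, in: A tribute to C. S. Seshadri,
Birkh\"auser, 2003, 271--282.

\bibitem[J]{J} K. Joshi, \emph{Stability and locally exact differentials
on a curve}, C. R. Acad. Sci. Paris, Ser. I 338 (2004), 869--872.

\bibitem[JRXY]{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu,
\emph{On vector bundles destabilized by Frobenius pull-back}, Compos.
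Math. 142 (2006), 616--630.

\bibitem[K]{K} N. Katz, \emph{Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39
(1970), 175--232.

\bibitem[KS]{KS} Y. Kitadai and H. Sumihiro, \emph{Canonical filtrations
and stability of direct images by Frobenius morphisms II}, Hiroshima
Math. J. 38 (2008), 243--261.

\bibitem[L]{L} A. Langer, \emph{A note on restriction theorems for
semistable sheaves}, Math. Res. Lett. 17 (2010), 823--832;
arXiv:0905.4606.

\bibitem[LY]{LY} L. Li and F. Yu, \emph{Instability of truncated
symmetric powers of sheaves}, arXiv:1010.4228.

\bibitem[MS]{MS} V. B. Mehta and V. Srinivas, \emph{Varieties in
positive characteristic with trivial tangent bundle}, Compositio Math.
64 (1987), 191--212.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur
une courbe}, Bull. Soc. Math. France 110 (1982), 103--125.

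\bibitem[SV]{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass
points and curves over finite fields}, Proc. London Math. Soc. 52
(1986), 1--19.

\bibitem[Su1]{Su1} X. Sun, \emph{Direct images of bundles under
Frobenius morphism}, Invent. Math. 173 (2008), 427--447.

\bibitem[Su2]{Su2} X. Sun, \emph{Stability of sheaves of locally closed
and exact forms}, arXiv:0905.2011.

\end{thebibliography}

\end{document}
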